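\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\D{\mathrm{d}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\db{\bar\partial}
\begin{document}

\title{\textbf{The algebraic subsystems and closed-form solutions\\ of the Bianchi IX dynamical system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Apart from its energy levels, every algebraic subsystem of the six-dimensional Bianchi IX system is shown to lie in a known one: those of Taub, Euler and Darboux--Halphen, or a hyperplane integrated by the third Painlev\'e function. In particular there is no second physical Euler top. Every other solution has transcendence degree five over the classical functions. Single valuedness is not assumed.
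\end{abstract}

\noindent\textit{PACS}: 02.30.Hq, 02.30.Ik, 04.20.Jb

\bigskip

A diagonal Bianchi IX metric reads $\D s^2=\sigma^2\D t^2+Ae_1^2+Be_2^2+Ce_3^2$, with $\sigma^2=1$ in Euclidean and $\sigma^2=-1$ in Minkowskian signature. In the time $\tau$ defined by $\D t=\sqrt{ABC}\,\D\tau$, its evolution equations are
\begin{equation}
\sigma^2(\log A)''=A^2-(B-C)^2 \hbox{ and cyclically}.
\end{equation}
The variables $y_1=A/\sigma$, $z_1=\frac12(\log BC)'$, and cyclically, turn them into a quadratic vector field $X$ on $\C^6$ \cite{CGR},
\begin{equation}
y_j'=p_jy_j,\quad z_j'=q_jy_j,\qquad p_j=z_k+z_l-z_j,\quad q_j=y_k+y_l-y_j,
\label{sys}
\end{equation}
where $\{j,k,l\}=\{1,2,3\}$. The energy $K=\sum_j(p_jz_j-q_jy_j)$ is conserved. It vanishes in vacuum, and we allow it any value.

By an \emph{algebraic subsystem} we mean an irreducible algebraic subvariety of $\C^6$ invariant under $X$. Besides the levels of $K$, the following ones are known:
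\begin{equation}
\begin{array}{lll}
\cH_j: & y_j=0 & \hbox{(Painlev\'e III \cite{Conte2008})},\\
\cT_j: & y_k=y_l,\ z_k=z_l & \hbox{(Taub \cite{Taub})},\\
\cE^\pm: & z=\pm y & \hbox{(Euler top \cite{BGPP})},\\
\cD^\pm: & y_j=s_j^2,\ z_j=\pm s_j(s_j-s_k-s_l),\ s\in\C^3 & \hbox{(Darboux--Halphen \cite{GP})}.
\end{array}
\end{equation}
The last two are three-dimensional, lie in $K=0$, and describe self-dual metrics. We denote by $\Sigma$ the union of all these cones.

\medskip

Conte \cite{Conte2008} integrated the system on $\cH_j$ and suggested searching for another Euler top in the physical region $ABC\neq0$. His motivation was a four-parameter Laurent series isolated by Latifi, Musette and Conte \cite{LMC}, whose closed form was sought in \cite{SCM} and is still listed as missing in \cite{Conte2023}. The latter paper also conjectures a further particular solution, rational in two exponentials.

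The negative results known to us are of a more restricted kind. The Painlev\'e analysis of \cite{LMC} gives necessary conditions for single valuedness. Morales-Ruiz and Ramis \cite{MR} exclude rational complete integrability. Llibre and Valls \cite{LV} determine the invariant hypersurfaces of $\C^6$ and the Darboux first integrals. Dancer and Wang \cite{DW} classify first order Ricci-flat subsystems deriving from superpotentials that are sums of exponentials. In this Letter we treat all codimensions, with no ansatz.

\begin{theorem}
An algebraic subsystem of (\ref{sys}) which is not contained in $\Sigma$ is either $\C^6$ or a level $K=c$.
\end{theorem}

To give a meaning to ``closed form'', we follow Nishioka and Umemura \cite{Nishioka,Umemura}. Call a differential field $L$ of meromorphic functions on a disk \emph{reducible} if it is reached from $\C$ by finitely many differential extensions, each strongly normal \cite{Kolchin} or of transcendence degree at most one. This allows algebraic operations, quadratures, linear equations of any order, substitution into abelian functions, and first order algebraic equations.

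\begin{theorem}
Let $(y(\tau),z(\tau))$ be a local solution of (\ref{sys}) not contained in $\Sigma$. For every reducible field $L$, the field $L(y,z)$ has transcendence degree five over $L$.
\end{theorem}

The main work concerns invariant cones $V$, that is, invariant subvarieties $W$ of $\PP^5$. We first find the possible sections of $W$ by Conte's hyperplanes, then study the singular points of the flow on $\PP^5$, and combine the two with residue formulas. Below, ``$f\neq0$ on $Z$'' means that $f$ does not vanish identically, and ``generic'' means outside countably many proper subvarieties.

\bigskip

On $\cH_1$, with $x=z_3-z_2$, the system becomes
\begin{equation}
\left\{\begin{array}{l}
z_1'=0,\quad y_2'=(z_1+x)y_2,\quad y_3'=(z_1-x)y_3,\quad x'=y_2^2-y_3^2,\\[2pt]
p_1'=-(y_2-y_3)^2,\qquad K=2z_1p_1+z_1^2-x^2+(y_2-y_3)^2 .
\end{array}\right.
\label{H1}
\end{equation}
For $z_1\neq0$ this is the third Painlev\'e equation of \cite{Conte2008}. The next lemma is an instance of its irreducibility \cite{Murata}, and has a short direct proof.

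\begin{lemma}\label{P3}
For $z_1=1$, the equations for $(y_2,y_3,x)$ have no proper invariant subvariety of $\C^3$ outside $y_2y_3(y_2^2-y_3^2)=0$. Hence an irreducible invariant cone in $\cH_1$ on which $z_1y_2y_3(y_2^2-y_3^2)\neq0$ is $\cH_1$ or $\cH_1\cap\{K=\kappa z_1^2\}$, with $\kappa$ constant.
\end{lemma}

\begin{proof}
Since $\omega=\sqrt{y_2y_3}$ obeys $\omega'=\omega$, there is no such point. On an invariant curve, $\rho=y_2/y_3$ is an algebraic function of $\omega$ with $(\omega\,\D/\D\omega)^2\log\rho=2\omega^2(\rho-1/\rho)$. At $\omega=\infty$ the left side tends to zero, so $\rho\to\pm1$. A first correction $a\omega^{-n}$ would give terms of orders $\omega^{-n}$ and $\omega^{2-n}$ on the two sides. Thus $\rho=\pm1$.

Let $P=0$ be an invariant surface, with $P$ divisible by neither $y_2$ nor $y_3$. Then $P'=\Lambda P$ with $\deg\Lambda\le1$. After multiplying $P$ by $P(-y_2,-y_3,x)$, we may assume that $\Lambda$ depends only on $x$. Each term $f(x)y_2^ay_3^b$ of lowest degree in $y$ gives
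\begin{equation}
\Lambda=a(1+x)+b(1-x).
\label{low}
\end{equation}
Applying this to the restrictions of $P$ to $y_3=0$ and to $y_2=0$, we get $\Lambda=0$. So $P$ is constant on the invariant conics $y_3=0$, $(1+x)^2-y_2^2=\nu^2$, and $P(0,0,x)$ is symmetric about $x=-1$. It is likewise symmetric about $x=1$, hence equals a constant $c$. Applying (\ref{low}) to $P-c$ gives $P=c$, a contradiction.

The last assertion follows on taking $(y_2,y_3,x,K)$ as coordinates on $z_1=1$ and cutting by the levels of $K$.
\end{proof}

We now examine which of these varieties can bound a cone that leaves the hyperplane. Let $V$ be an irreducible invariant cone, let $g$ be $y_1$ or $K$, with $g\neq0$ on $V$, and let $Z$ be a component of $V\cap\{g=0\}$. A prime divisor above $Z$ in the normalization of $V$ defines a valuation $v$, whose residue field $\mathbb F$ is finite over $\C(Z)$. We write $\equiv$ for equality in $\mathbb F$.

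A derivation extends to the normalization \cite{Seidenberg}, and $g'/g$ is a polynomial. It follows that $v(f')\ge v(f)$ for all $f$, so $\mathbb F$ is a differential field. For nonzero $f_1,f_2\in\C(V)$, the unit $\varphi=f_1^{v(f_2)}/f_2^{v(f_1)}$ satisfies
\begin{equation}
v(f_2)\frac{f_1'}{f_1}-v(f_1)\frac{f_2'}{f_2}\equiv\frac{\varphi'}{\varphi}.
\label{star}
\end{equation}
On a generic orbit of $Z$, the elements of $\mathbb F$ are algebraic functions of the coordinates. By taking traces, a linear equation over $\C(Z)$ that is solvable in $\mathbb F$ is solvable in $\C(Z)$. Norms do the same for a logarithmic derivative, up to an integer factor.

\begin{lemma}\label{bdy}
Let $V\not\subset\Sigma$ be an irreducible invariant cone of dimension $3$, $4$ or $5$, other than $\{K=0\}$. Let $Z$ be a component of $V\cap\cH_1$. Then $Z$ does not consist of equilibria, $Z\not\subset\cT_1$, and one of the following holds.
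\begin{enumerate}
\item[(i)] $y_2y_3\neq0$ on $Z$, and $Z$ lies in $\Pi_1^\pm=\{y_1=z_1=0,\ x=\pm(y_2-y_3)\}$.
\item[(ii)] Up to the exchange of the indices $2$ and $3$, one has $y_3=0$, $y_2\neq0$ on $Z$, and
\begin{equation}
(bz_3-az_1)^2=r^2(p_2^2-y_2^2)
\label{rel}
\end{equation}
on $Z$, for some positive integers $a,b$ and some rational $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\dim Z\ge2$.

\emph{Case 1: $y_2y_3=0$ on $Z$.} If $y=0$ on $Z$, the derivation vanishes on $\mathbb F$. By (\ref{star}), $p$ is then proportional to $(v(y_1),v(y_2),v(y_3))$, and $Z$ is only a line. So let $y_3=0$, $y_2\neq0$. The quantities $z_1$, $z_3$ and $\nu^2=p_2^2-y_2^2$ are conserved on $Z$. The orbits are rational in $e^{\nu\tau}$, or in $\tau$ if $\nu=0$. Take $f_1=y_1y_2$, $f_2=y_2y_3$ in (\ref{star}), and put $a=v(y_1)$, $b=v(y_3)$. Then $e^{2(bz_3-az_1)\tau}$ is algebraic on a generic orbit, so $bz_3-az_1\in\mathbb Q\,\nu$. This gives (ii).

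\emph{Case 2: $y_2=\pm y_3\neq0$ on $Z$.} We show that this does not occur. On $Z$ we have $x=0$, and $Y=y_2$ obeys $Y'=z_1Y$. The function $w=(y_2\mp y_3)/(y_2\pm y_3)$ has $v(w)>0$, and it satisfies on $V$
\begin{equation}
w'=x(1-w^2),\qquad w''=(1-w^2)(y_2-y_3)(y_2+y_3-y_1)-\frac{2ww'^2}{1-w^2}.
\label{w}
\end{equation}

Assume either the upper sign (then $w\neq0$, because $V\not\subset\cT_1$), or the lower sign with $v(w)<v(y_1)$. Then $u=w'/w$ satisfies $u'+u^2\equiv4Y^2$. If $z_1\neq0$, scale a generic orbit to $z_1=1$. This is the Riccati equation of the Bessel function $I=I_0(2Y)$. Its solution $I'/I$ has infinitely many poles, and all the others are logarithmically branched at $Y=0$, so none is algebraic. If $z_1=0$, then $u$ is algebraic in $\tau$, whence $u=\pm2Y$. By (\ref{star}), the exponential of the polynomial $\int(v(y_1)u-v(w)p_1)\D\tau$ is algebraic in $\tau$. So $p_1/Y$ is a fixed number and $Z$ is a line, a contradiction.

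There remains the lower sign with $v(w)\ge v(y_1)$. Then $\varphi\equiv w/y_1$ solves
\begin{equation}
(\D/\D\tau+p_1)^2\varphi-4Y^2\varphi=-2Y,\qquad p_1'=-4Y^2,
\label{inh}
\end{equation}
and we may take $\varphi$ rational on a generic orbit. If $z_1=0$, then $\varphi$ is a nonzero polynomial in $\tau$, and the left side has degree at least two, which is impossible. If $z_1=1$, then $p_1=c-2Y^2$ and $\varphi$ is a Laurent polynomial in $Y$. Its highest exponent must be $-3$, and its lowest must then be $-c$, so that $c\ge3$. Hence $\eta=\varphi Y^ce^{-Y^2}$ is a polynomial in $Y$ times $e^{-Y^2}$, and (\ref{inh}) gives
\[
(I\eta'-\eta I')'=-2IY^{c+1}e^{-Y^2}.
\]
The function $I\eta'-\eta I'$ vanishes at $Y=0$ and at $Y=+\infty$, whereas the right side is negative in between. This is a contradiction.

\emph{Case 3: $y_2y_3(y_2^2-y_3^2)\neq0$ on $Z$.} If $z_1=K=0$ on $Z$, we have (i) by (\ref{H1}). Otherwise, put $h=z_1$ if $z_1=0$ on $Z$. If $z_1\neq0$ on $Z$, put $h=K-\kappa z_1^2$, with $\kappa$ given by Lemma~\ref{P3}. In both cases $v(h)>0$, and $h'$ equals $y_1q_1$ or $-2\kappa z_1y_1q_1$ respectively.

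If $v(h)<v(y_1)$, or if $h=K$ (which is then nonzero on $V$), we apply (\ref{star}) to $y_1$ and $h$. In the other cases we take the class of $h/y_1$. We obtain a nonzero $\varphi\in\C(Z)$ solving one of
\begin{equation}
\hbox{(A)}\quad\varphi'=np_1\varphi\quad(n\neq0),\qquad\qquad\hbox{(B)}\quad\varphi'+p_1\varphi=y_2+y_3 .
\label{AB}
\end{equation}

Let $Z=\cH_1\cap\{K=\kappa z_1^2\}$, with $\kappa$ arbitrary, and use the coordinates $(z_1,y_2,y_3,x)$. The derivation raises the degree in $x$ by at most one, while $p_1$ has degree two. This excludes (A). In (B), $\varphi$ would have degree $-2$, hence a pole along a hypersurface involving $x$. Such a hypersurface must be invariant, contrary to Lemma~\ref{P3}.

Finally let $z_1=0$, $K\neq0$ on $Z$, and let $\mathbb F_0\subset\C(Z)$ be generated by $x,y_2,y_3$. As found in \cite{Conte2008}, on a generic orbit $x^2$, $(y_2+y_3)^2$, $(y_2-y_3)^2$ equal $\wp-e_1$, $\wp-e_2$, $\wp-e_3$, and $p_1=\zeta+e_3\tau+\hbox{const}$. Here $e_1-e_3=K$ and $e_3-e_2=4y_2y_3$ are nonzero. The function $p_1$ does not admit all the common periods of $x,y_2,y_3$. Indeed, if $e_1\neq e_2$ it would be elliptic with a single simple pole, and if $e_1=e_2$ it equals $\sqrt K\coth(\sqrt K\tau)-K\tau$ up to translations.

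So $p_1'$ has no primitive in $\mathbb F_0$, and $p_1$ is transcendental over $\mathbb F_0$. The derivation does not raise the degree in $p_1$, which excludes (A). In (B), $\varphi$ has degree $-1$, so its denominator has a monic irreducible factor $p_1^m+b_1p_1^{m-1}+\cdots$. This factor divides its derivative, which has lower degree and therefore vanishes. Then $-b_1/m\in\mathbb F_0$ is a primitive of $p_1'$, a contradiction.

Cases 1 and 3 leave only varieties on which $y_2^2\neq y_3^2$. These are not contained in $\cT_1$, and they have $x'\neq0$.
\end{proof}

\bigskip

We turn to the singular points of the flow on $\PP^5$. Let $R$ be the radial vector field. Solving $X=\lambda R$ gives, for $\lambda=0$, the Kasner equilibria $y=0$ and the three lines of equilibria $\cT_j\cap\{y_j=z_j=0\}$. For $\lambda\neq0$ it gives eight points: $I_j^\pm$, where $z_j=\pm y_j$ and the other coordinates vanish, and $J^\pm$, where $y=(1,1,1)$ and $z=\pm y$. On the $j$th line of equilibria we single out the point $O_j$ where $z=0$ and the point $Q_j$ where $y=0$.

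In a chart $\ell=1$, $X$ induces a vector field $\xi$. Its eigenvalues are as follows.
\begin{equation}
\begin{array}{l|cccc}
\hbox{point} & I_1^\pm & J^\pm & O_1 & Q_1\\ \hline
\ell & -p_1 & -p_1 & y_2 & p_1\\
\hbox{eigenvalues} & 1,1,2,2,2 & -1,-1,2,2,2 & -2,0,0,0,2 & 0,0,0,0,1
\end{array}
\label{eig}
\end{equation}
A \emph{connection} over an open subset of $\PP^5$ is a smooth $(1,0)$-form $\beta$ on the cone over it, invariant under dilations, with $\beta(R)=1$.

\begin{lemma}\label{conn}
Near any point other than $I_j^\pm,J^\pm,O_j,Q_j$, there is a holomorphic connection with $\beta(X)=0$. Near $I_j^\pm$ there is one with $\beta(X)=-(p_1+p_2+p_3)$.
\end{lemma}

\begin{proof}
By adding to $\beta$ a form pulled back from $\PP^5$, one can add to $\beta(X)/\ell$ any element of the ideal of the components of $\xi$. This settles the regular points. It also settles $I_j^\pm$, where this ideal is maximal and $\beta(X)=p_j=-(p_1+p_2+p_3)$.

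At an equilibrium we take $\beta=\alpha/\alpha(R)$, where $\alpha$ is one of
\[
p_j\D z_j-q_j\D y_j,\qquad q_1\D p_1-y_1\D z_1+(y_2-y_3)\D x .
\]
Both vanish on $X$. At $y=0$ the first has $\alpha(R)=p_jz_j$, and these three numbers vanish together only at $Q_1,Q_2,Q_3$. On the first line of equilibria the second has $\alpha(R)=4y_2z_2$, which vanishes only at $O_1$ and $Q_1$.
\end{proof}

At $J^\pm$, $O_j$ and $Q_j$, choose Poincar\'e--Dulac formal coordinates $x_i$, in which the semisimple part of $\xi$ is $\xi_s=\sum\lambda_ix_i\partial_i$. We call $\lambda_i$ the weight of $x_i$. Modulo any power of the maximal ideal, $\xi_s$ is a polynomial in $\xi$, so every invariant ideal is $\xi_s$-invariant. The coordinates of positive, negative and zero weight span formal invariant manifolds $M_+$, $M_-$ and $M_0$. Each is the only smooth invariant germ with its tangent space.

This uniqueness identifies them. At $O_1$ we have $M_0=\cT_1$ and $M_\pm\subset\cH_1$. At $Q_1$ we have $M_0=\cH_1$ and $M_+\subset\cH_2$. The symmetry $y\to-y$ exchanges $J^+$ and $J^-$, so it suffices to describe $J^-$. There $M_-=\cD^+$, and $M_+$ is swept out by the convergent four-parameter series of \cite{LMC},
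\begin{equation}
y_j=\chi^{-1}(1+a_j\chi^2+\cdots),\qquad\chi=\tau-\tau_0,\qquad K=-6(a_1+a_2+a_3).
\label{ser}
\end{equation}
By homogeneity, the $a_j\chi^2$ are coordinates on $M_+$, and the orbits are the lines through their origin. The part $K=0$ of $M_+$ is $\cE^-$, with $y_ky_l=\wp(\chi)-a_j$.

\begin{lemma}\label{loc}
Consider an irreducible invariant analytic germ at $J^\pm$, $O_j$ or $Q_j$, contained in none of $M_+,M_-,M_0$. Then it is not a curve. If it is a surface, it is the image of a finite map from $(\C^2,0)$ to which $\xi$ lifts, with real eigenvalues $\mu_1,\mu_2$. Either $\mu_1\mu_2<0$, or $\mu_1=0\neq\mu_2$ and the formal centre curve is mapped into $M_0$.
\end{lemma}

\begin{proof}
Let $\cO$ be the completed local ring of the germ, which is a domain, and let $\cO_n$ be its part of weight $n$. If $\cO_0=\C$, all nonconstant monomials of weight zero vanish, so the germ lies in $M_+$ or $M_-$. If $\cO=\cO_0$, it lies in $M_0$. So neither equality holds.

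Now $\cO$ is the completion of the finitely generated graded $\cO_0$-algebra $S=\bigoplus\cO_n$. Its dimension is $\dim\cO_0+\operatorname{trdeg}_{\cO_0}S$, and both terms are positive. This excludes curves.

For a surface, both terms equal one. The normalization of $S$ is graded, its part of degree zero is a ring $\C[[t]]$, and it lies in $\C((t))[s,s^{-1}]$ for some homogeneous $s$. Each nonzero graded piece is generated over $\C[[t]]$ by a monomial in $t,s$, so this ring is toric. The normalization of the germ is therefore formally a cyclic quotient of $\C^2$, unramified off the origin. By Artin's approximation theorem \cite{Artin} the same holds analytically. The field $\xi$ lifts to the normalization, and then to $\C^2$ by Hartogs' theorem.

Pullback respects Jordan decompositions. So, in normal coordinates $(u_1,u_2)$ of the lift, each $x_i$ is a series in monomials of weight $\lambda_i$. Since the map is finite, pure powers of $u_1$ and of $u_2$ occur, and $\mu_1,\mu_2$ are rational. As $\cO_0\neq\C$ and $\cO\neq\cO_0$, we get $\mu_1\mu_2\le0$ and $(\mu_1,\mu_2)\neq(0,0)$. If $\mu_1=0$, every $x_i$ of nonzero weight vanishes on $u_2=0$.
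\end{proof}

\begin{lemma}\label{euler}
An irreducible invariant algebraic surface $W\subset\PP^5$ with a branch contained in $M_+$ at $J^\pm$ is the plane $\cE^\pm$.
\end{lemma}

\begin{proof}
Work at $J^-$. The branch is a cone in the coordinates $a_j\chi^2$, so it is defined by a projective plane curve $\Gamma$. We must show that $\Gamma$ is the line $K=0$.

The form $\Omega=\sum\D z_j\wedge\D\log y_j$ satisfies $i_X\Omega=-\frac12\D K$. On the family (\ref{ser}), $\Omega+\frac12\D\chi\wedge\D K$ is therefore a holomorphic two-form in $a\in\C^3$ alone. It has weight one under the dilations $(\chi,a)\to(\chi/\lambda,\lambda^2a)$, so it vanishes. Contracting with $R$, we find that the rational form $\theta=\sum(z_j\D\log y_j-\D z_j)$ restricts to
\begin{equation}
\theta=K\D\chi+\tfrac12\chi\,\D K .
\end{equation}

If $\Gamma$ is not the line $K=0$, it meets it. We can then parametrize a branch of $\Gamma$ by $a(t)$, with $a(0)\neq0$ and $K(a(t))=t^m$, $m\geq1$. The solutions (\ref{ser}) with $a=\lambda a(t)$ define a map of generic rank three from $(\chi,\lambda,t)$ to the cone $V$ over $W$. For $t=0$ they fill an open part of an algebraic surface $G\subset V$, the cone over one elliptic or trigonometric orbit of the Euler top.

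Let $g_1,g_2$ be two coordinates independent on $G$. The rational function on $V$
\[
\psi=\frac{2\,\theta\wedge\D g_1\wedge\D g_2}{\D K\wedge\D g_1\wedge\D g_2}
\]
pulls back to $\chi+O(t)$. Lifting the map to the normalization of $V$, we conclude that $\chi$ is algebraic over $\C(G)$. This is impossible, since the solutions in $G$ are periodic.
\end{proof}

\bigskip

The cones can now be classified, by increasing dimension.

\begin{proposition}\label{cones}
The only proper irreducible invariant subvariety of $\PP^5$ not contained in $\Sigma$ is the quadric $K=0$.
\end{proposition}

\begin{proof}
Let $W$ be a counterexample and $V$ its cone. All singular points lie in $\Sigma$, so $\dim W\ge1$.

\medskip
\emph{Curves.} By Lemma~\ref{loc}, $W$ avoids $O_j$ and $Q_j$, and its branches at $J^\pm$ lie in $M_+$. For a homogeneous polynomial $F\neq0$ on $W$, the expression $\eta_F=(F'/F)\D\tau$ is a rational differential on the normalization of $W$. We take for $F$ either $y_1y_2y_3$ or one of the polynomials $\delta_j=y_j(y_k-y_l)$. All poles of $\eta_F$ are simple, with the following residues.

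Away from $I_j^\pm$ and $J^\pm$, Lemma~\ref{conn} gives $\eta_F=\D\log F-(\deg F)\beta$. The residue is the order of vanishing of $F$.

On a branch at $I_1^\pm$, write $\xi=(\mu t+\cdots)\partial_t$. Both $y_2/y_1$ and $y_3/y_1$ have order $2/\mu$, so $\mu>0$, and $\eta_{y_1}$ has residue $-1/\mu$. The residue is thus $1/\mu$ for $y_1y_2y_3$, and nonnegative for $\delta_j$.

On a branch at $J^\pm$, the $\delta_j$ are holomorphic in $\chi$ by (\ref{ser}), so their residues are again nonnegative.

By the residue theorem, the $\eta_{\delta_j}$ are holomorphic. If $K\neq0$ on $W$, the rational functions $\delta_j/K$ therefore have no zeros or poles, and $\delta_j'=0$. Since $(y_ky_l)'=2z_jy_ky_l$, this means $z=\rho y$ for some function $\rho$. Then (\ref{sys}) gives $\rho'=(1-\rho^2)q_j$ for every $j$. The $q_j$ are distinct, so $\rho=\pm1$ and $W\subset\cE^\pm$, a contradiction.

Hence $K=0$ on $W$. The residues of $\eta_{y_1y_2y_3}$ are nonnegative away from $J^\pm$, and positive on the nonempty set $W\cap\cH_1$. So $W$ has a branch at $J^\pm$. That branch lies in $M_+\cap\{K=0\}=\cE^\pm$, again a contradiction.

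\medskip
\emph{Surfaces.} By Lemma~\ref{bdy}, $W$ contains finitely many singular points of the flow. It does not contain $Q_1$. Indeed, let $Z$ be a component of $W\cap\cH_1$ through $Q_1$. Every first integral of degree zero is constant on this curve. In case (i), $(p_1\pm(y_2+y_3))^2/(y_2y_3)$ is such an integral, so $y=0$ would imply $p_1=0$, which is false at $Q_1$. In case (ii), $z_1/z_3$ and $(p_2^2-y_2^2)/z_3^2$ vanish at $Q_1$, hence on $Z$, contrary to (\ref{rel}). Likewise $Q_2,Q_3\notin W$.

We compute the degree of $W$ by the localization method of Baum and Bott \cite{BB}. For related formulas on Kowalevski exponents, see \cite{DG,Guillot}. Given two connections $\beta,\tilde\beta$ on $\PP^5$, put
\[
f=\beta(X),\qquad\tilde f=\tilde\beta(X)+p_1+p_2+p_3 .
\]
These are smooth sections of $\cO(1)$. By a partition of unity, we choose both connections holomorphic near each singular point lying on $W$. By Lemma~\ref{conn}, we can require $\tilde f=0$ near $I_j^\pm$, and $f=0$ near the equilibria other than the $O_j$. Near $O_1$ we take $\beta=\tilde\beta=\D y_2/y_2$, and cyclically.

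The forms $\Theta=\db\beta$ and $\tilde\Theta=\db\tilde\beta$ both represent $2\pi i\,c_1(\cO(1))$, and they satisfy $i_X\Theta=-\db f$, $i_X\tilde\Theta=-\db\tilde f$. Off the singular points, choose a smooth $(1,0)$-form $\gamma$ on $\PP^5$, with values in $\cO(-1)$, such that $\gamma(X)=1$. Put
\[
\Psi=\gamma\wedge(f\tilde\Theta+\tilde f\Theta-f\tilde f\,\db\gamma).
\]
Then $i_X\db\Psi=-\db f\wedge\tilde\Theta-\db\tilde f\wedge\Theta=i_X(\Theta\wedge\tilde\Theta)$. Since $X$ is tangent to the surface, $\Theta\wedge\tilde\Theta=\D\Psi$ on $W$. Stokes' formula on a resolution of $W$ gives
\begin{equation}
\deg W=\sum\frac1{(2\pi i)^2}\int f\tilde f\,\gamma\wedge\db\gamma ,
\label{bott}
\end{equation}
where the integrals are taken over the links of the branches of $W$ at the singular points. Only $J^\pm$ and the $O_j$ can contribute.

No branch at these points lies in $M_+$, $M_-$ or $M_0$. This follows from $W\not\subset\Sigma$ and Lemma~\ref{euler}. We may thus pull each integral back to $\C^2$ by Lemma~\ref{loc}. There it is the Cauchy--Fantappi\`e integral for the Grothendieck residue of $f\tilde f$ with respect to the two components of $\xi$ \cite[Ch.~5]{GH}, divided by the degree $N$ of the map.

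At $J^\pm$, in the chart of (\ref{eig}), we have $f=-1$ and $\tilde f=-4$. As $M_0$ is a point, $\mu_1\mu_2<0$, and the contribution $4/(N\mu_1\mu_2)$ is negative.

At $O_1$, both $f$ and $\tilde f$ vanish, so the contribution is zero when $\mu_1\mu_2\neq0$. Otherwise $\xi=g(u_1)\partial_{u_1}+u_2(\mu_2+\cdots)\partial_{u_2}$ in normal form. The axis $u_2=0$ is mapped to a branch of an invariant algebraic curve $C\subset W\cap\cT_1$, and $C\not\subset\cH_1$ by Lemma~\ref{bdy}.

On $C$ there is a nonzero rational first integral $h$, homogeneous of some degree $n\neq0$. One can take $p_1^2-y_1^2$ or $z_2^2-y_1y_2$. If both vanish on $C$, take $1/p_1-1/z_2$, which is then conserved, and nonzero because $C$ is not a point. Therefore $p_2\D\tau=\frac1n\D\log(y_2^n/h)$ has only simple poles on $C$. Its pullback is $f(u_1,0)\D u_1/g(u_1)$. Since $\tilde f(0)=0$, the product $f\tilde f$ lies in the ideal $(g,u_2)$ of the components of $\xi$, and the contribution is again zero.

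Formula (\ref{bott}) now gives $\deg W\le0$, which is absurd. (For the surfaces $\cE^\pm$ and $\cD^\pm$, the same formula gives the correct degrees $4/(2\cdot2)=1$ and $4/(-1)^2=4$.)

\medskip
\emph{Threefolds.} The components of $W\cap\cH_j$ are surfaces, and those of type (i) are whole planes $\Pi_j^\pm$. On a surface of type (ii) we have $K\neq0$. Indeed $K=4z_1z_3-(p_2^2-y_2^2)$ on $y_1=y_3=0$, and (\ref{rel}) does not hold on the irreducible quadric $K=0$ of that space.

If $K=0$ on $W$, all components are therefore of type (i). But $\Pi_1^\pm$ contains $Q_1$, which lies in $\cH_2$ and not in $\Pi_2^\pm$. So $K\neq0$ on $W$.

A surface of either type contains a point with $y=0$, $K=0$. Let $G$ be a component of $W\cap\{K=0\}$ through such a point. By the previous step, $G\subset\Sigma$. Neither $\cE^\pm$ nor $\cD^\pm$ meets $y=0$ in $\PP^5$. Up to a permutation, $G$ is thus $\Pi_1^\pm$ or the irreducible quadric $\cT_1\cap\{K=0\}$. We use a valuation $v$ along $G$, with $g=K$.

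If $G=\Pi_1^\pm$, then (\ref{star}) shows that $\exp\int p_1\D\tau$ is algebraic on a generic orbit. On such an orbit, $\omega^2=y_2y_3$ and $c=p_1\pm(y_2+y_3)$ are independent constants, and $y_2'=\pm(y_2^2-\omega^2)$. The residue of $p_1\D\tau$ at $y_2=\omega$ is $-1\pm c/(2\omega)$, which is generically irrational. This is a contradiction.

If $G\subset\cT_1$, take $w$ as in (\ref{w}) with the upper sign. Then $u=w'/w$ satisfies $u'+u^2\equiv2y_2(2y_2-y_1)$, and by (\ref{star}) $u$ is the logarithmic derivative of an algebraic function on a generic orbit. This orbit is Taub's solution
\[
y_1=\frac{2k}{\sinh2k(\tau-\tau_1)},\qquad y_1y_2=\frac{k^2}{\sinh^2k(\tau-\tau_2)} .
\]
At $\tau_2$, $u$ has at most a simple pole, while $y_2^2$ has a pole of order four. This is again a contradiction.

\medskip
\emph{Fourfolds.} The components of $W\cap\cH_1$ would have dimension three, whereas those allowed by Lemma~\ref{bdy} have dimension at most two.
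\end{proof}

\bigskip

To pass from cones to the two theorems, we consider hypersurfaces of an energy level whose coefficients may depend on time. Let $L\supset\C$ be a differential field, and give $\mathcal A_L=L[y,z]/(K-c)$ the derivation defined by that of $L$ and by (\ref{sys}). This ring is factorial, by Nagata's criterion: in suitable linear coordinates $K-c=u_1u_2+u_3u_4+u_5u_6-c$, the element $u_1$ is prime, and $\mathcal A_L[1/u_1]$ is factorial.

\begin{proposition}\label{darboux}
If a nonzero $P\in\mathcal A_L$ divides $P'$, then $P=\mu y^m=\mu y_1^{m_1}y_2^{m_2}y_3^{m_3}$, with $\mu\in L$.
\end{proposition}

\begin{proof}
For the filtration by degree, the graded ring of $\mathcal A_L$ is the domain $L[y,z]/(K)$. Hence $P'=(\Lambda_1+\Lambda_0)P$, where $\Lambda_1$ is a linear form and $\Lambda_0\in L$. The leading form $P_n$ of $P$ satisfies $XP_n=\Lambda_1P_n$ modulo $K$.

By Proposition~\ref{cones}, the only invariant conical hypersurfaces of $K=0$ are its sections by the $\cH_j$. So the solutions $P_n$ with complex coefficients are monomials in $y$. By specialization of the coefficients, the same holds over $L$. We normalize $P_n=y^m$, so that $\Lambda_1=\sum m_jp_j$.

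The remainder $S=P-y^m$ has degree less than $n$ and obeys $S'-\Lambda_1S=\Lambda_0P$. In degree $n$ this reads $X(S_{n-1}/y^m)=\Lambda_0$ modulo $K$. Suppose $\Lambda_0\neq0$. By linearity, $XT=1$ then has a solution $T$ on $K=0$ with complex coefficients, of degree $-1$, and with denominator $y^m$. It has a pole of some order $i>0$, say along $y_1=0$. The restriction of $Ty_1^i$ to $\cH_1\cap\{K=0\}$ solves equation (A) of (\ref{AB}), which was shown to be impossible.

Thus $\Lambda_0=0$ and $S'=\Lambda_1S$. If $S\neq0$, its leading form is also a monomial in $y$. Its exponent is determined by $\Lambda_1$, because the $p_j$ are linearly independent. It would then have degree $n$, so $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $V\not\subset\Sigma$ be an algebraic subsystem, and suppose first that $K=c$ on $V$. The closure of the union of the dilates of $V$ is an irreducible invariant cone, of dimension at most $\dim V+1$. By Proposition~\ref{cones}, it is $\C^6$ if $c\neq0$, and then $V$ is the whole level. If $c=0$, it is $\{K=0\}$, so $V$ is this level or a hypersurface in it. The second possibility is excluded by Proposition~\ref{darboux} with $L=\C$.

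If $K$ is not constant on $V$, we apply this result to the components of $V\cap\{K=c\}$. Then $V$ contains infinitely many levels, and $V=\C^6$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For $L=\C$, apply Theorem 1 to the Zariski closure of the solution. We proceed by induction along the tower. Let $L_0\subset L$ be one step, and suppose that the transcendence degree of $(y,z)$ is five over $L_0$ but smaller over $L$.

If $\operatorname{trdeg}_{L_0}L\le1$, that degree is four. The relations over $L$ then form a differential prime ideal of height one in $\mathcal A_L$. It is principal, so by Proposition~\ref{darboux} it is generated by some $y_j$. This contradicts $y_j\neq0$.

Let $L/L_0$ be strongly normal. We use three results of Kolchin \cite[Ch.~II and VI]{Kolchin}, in a universal differential field.
\begin{enumerate}
\item[(a)] The extensions $L(y,z)/L_0(y,z)$ and $L/(L\cap L_0(y,z))$ have isomorphic Galois groups, hence the same transcendence degree.
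\item[(b)] If $L^*$ is a differential $L_0$-isomorphic copy of $L$, then $L$ lies in a field generated by $L^*$ and constants.
\item[(c)] Every differential field between $L^*$ and that field is generated over $L^*$ by its own constants.
\end{enumerate}
By (a), $L\cap L_0(y,z)$ contains an element transcendental over $L_0$. Choose $L^*$ algebraically disjoint from $L(y,z)$ over $L_0$. Then $L^*(y,z)$ is the fraction field of $\mathcal A_{L^*}$, and by (b) and (c) it contains a constant transcendental over $L^*$.

Write this constant in lowest terms. Its numerator and denominator divide their derivatives, so by Proposition~\ref{darboux} it equals $\mu y^m$, with $\mu\in L^*$ and $m\in\mathbb Z^3$. But $\mu'/\mu+\sum m_jp_j=0$ forces $m=0$, a contradiction.
\end{proof}

\bigskip

The questions recalled at the beginning are thus answered in the negative. A solution with $ABC\neq0$ which is neither axisymmetric nor self-dual cannot be algebraic in the variables of an Euler top, or of any autonomous algebraic system of dimension at most four. It cannot be rational in two exponentials, so the case conjectured in \cite{Conte2023} does not exist in the physical region. Nor can it be algebraic in two Painlev\'e transcendents and their derivatives, with coefficients and arguments in a reducible field, since these add at most four to the transcendence degree. Conte's Painlev\'e III solution therefore has no analogue off $\Sigma$.

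These conclusions apply to every member of the four-parameter family (\ref{ser}) for which the $a_j$ are distinct and have a nonzero sum. They also apply to every non-axisymmetric Minkowskian solution with $A,B,C>0$. There $y$ is purely imaginary and $z$ is real, which excludes $\cE^\pm$. It also excludes $\cD^\pm$, because the relations $(q_j\mp p_j)^2=4y_ky_l$ would force $p=0$, hence $z=0$, $q=0$ and $y=0$. For such a universe, the energy constraint generates all the algebraic relations between $A,B,C$ and their first derivatives.

The arguments given here do not decide which solutions are single valued, nor do they exclude expressions built from three or more second order transcendents. The latter problem would require extending Proposition~\ref{darboux} to codimension two.

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, On the solutions of analytic equations, Invent.~Math.~{\bf 5} (1968) 277--291.

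\bibitem{BB} P.~Baum and R.~Bott, On the zeroes of meromorphic vector fields, {\it Essays on topology and related topics} (Springer, Berlin, 1970) 29--47.

\bibitem{BGPP} V.~A.~Belinskii, G.~W.~Gibbons, D.~N.~Page, and C.~N.~Pope, Asymptotically Euclidean Bianchi IX metrics in quantum gravity, Phys.~Lett.~B {\bf 76} (1978) 433--435.

\bibitem{Conte2008} R.~Conte, A closed-form solution in a dynamical system related to Bianchi IX, Phys.~Lett.~A {\bf 372} (2008) 2269--2270. arXiv:0712.0209.

\bibitem{Conte2023} R.~Conte, On a dynamical system linked to the BKL scenario, Physica Scripta (2023). arXiv:2308.15604.

\bibitem{CGR} G.~Contopoulos, B.~Grammaticos, and A.~Ramani, The mixmaster universe model, revisited, J.~Phys.~A {\bf 27} (1994) 5357--5361.

\bibitem{DW} A.~Dancer and M.~Wang, Classification of superpotentials, arXiv:0704.0210.

\bibitem{DG} B.~Deroin and A.~Guillot, Foliated affine and projective structures, arXiv:2104.04878.

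\bibitem{GP} G.~W.~Gibbons and C.~N.~Pope, The positive action conjecture and asymptotically Euclidean metrics in quantum gravity, Commun.~Math.~Phys.~{\bf 66} (1979) 267--290.

\bibitem{GH} P.~Griffiths and J.~Harris, {\it Principles of algebraic geometry} (Wiley, New York, 1978).

\bibitem{Guillot} A.~Guillot, Quadratic differential equations in three variables without multivalued solutions: Part I, arXiv:1804.10664.

\bibitem{Kolchin} E.~R.~Kolchin, {\it Differential algebra and algebraic groups} (Academic Press, New York, 1973).

\bibitem{LMC} A.~Latifi, M.~Musette, and R.~Conte, The Bianchi IX (mixmaster) cosmological model is not integrable, Phys.~Lett.~A {\bf 194} (1994) 83--92; {\bf 197} (1995) 459--460.

\bibitem{LV} J.~Llibre and C.~Valls, Integrability of the Bianchi IX system, J.~Math.~Phys.~{\bf 46} (2005) 072901.

\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, Galoisian obstructions to integrability of Hamiltonian systems II, Methods Appl.~Anal.~{\bf 8} (2001) 97--112.

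\bibitem{Murata} Y.~Murata, Classical solutions of the third Painlev\'e equation, Nagoya Math.~J.~{\bf 139} (1995) 37--65.

\bibitem{Nishioka} K.~Nishioka, A note on the transcendency of Painlev\'e's first transcendent, Nagoya Math.~J.~{\bf 109} (1988) 63--67.

\bibitem{Seidenberg} A.~Seidenberg, Derivations and integral closure, Pacific J.~Math.~{\bf 16} (1966) 167--173.

\bibitem{SCM} J.~Springael, R.~Conte, and M.~Musette, On the exact solutions of the Bianchi IX cosmological model in the proper time, arXiv:solv-int/9804008.

\bibitem{Taub} A.~H.~Taub, Empty space-times admitting a three parameter group of motions, Annals of Math.~{\bf 53} (1951) 472--490.

\bibitem{Umemura} H.~Umemura, Second proof of the irreducibility of the first differential equation of Painlev\'e, Nagoya Math.~J.~{\bf 117} (1990) 125--171.

\end{thebibliography}
\end{document}
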